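\documentclass[aps,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\bx}{{\bf x}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bc}{{\bf c}}
\newcommand{\bo}{{\bf o}}
\begin{document}
\title{The exact order of partitioned fractal interpolating functions
of one and two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine how accurately a smooth function can be interpolated by a
partitioned iterated function system with polynomial maps of degree $d$.
In the $L^p$ norm the order is $d+2+1/p$ for one variable and
$d+2+2/(p+2)$ for two, and neither exponent can be increased.
Unpartitioned systems are limited to order $d+1$, and estimates based on
the collage error of the function to order $d+2$.
\end{abstract}
\maketitle

\section{Introduction}
A function on $\Omega=[0,1]^m$, with $m=1$ or $2$, can be encoded by an
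iterated function system (IFS) that leaves its graph invariant
\cite{barn}. In the partitioned form of this construction
\cite{beh,jaq,bh}, $\Omega$ is divided into $N$ intervals or rectangles
$R$, the {\it ranges}, and each range is given a map
\begin{equation}
W_R\begin{pmatrix}T_R\bx\\ z\end{pmatrix}
=\begin{pmatrix}\bx\\ s_Rz+q_R(\bx)\end{pmatrix},\qquad
T_R(x,y)=(t_1x+e_1,\ t_2y+e_2),\qquad \bx\in R,
\label{maps}
\end{equation}
with $y$ omitted when $m=1$. The {\it domain} $D_R=T_R(R)$ must lie in
$\Omega$, and $q_R$ belongs to the space $Q_d$ of polynomials of degree at
most $d$ in each variable. Throughout we fix $d\ge1$ and a contraction
factor $0<\kappa<1$, and require $|s_R|\le\kappa$ and $|t_i|\ge1/\kappa$.
The function of the system is the unique bounded solution of
\begin{equation}
f(\bx)=s_Rf(T_R\bx)+q_R(\bx),\qquad \bx\in R.
\label{fe}
\end{equation}
A system is {\it unpartitioned} if every $D_R$ is $\Omega$. We say that
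a function $g$ is approximated to {\it order} $\gamma$ if
$\|f-g\|_p=O(N^{-\gamma/m})$.

Kobes and Penner \cite{kp} constructed unpartitioned systems with
$d=1,2$ and $s_R=0$, used them to resize images, and proposed the
partitioned case as the next step. Their interpolants are piecewise
polynomials, of order $d+1$. Later unpartitioned constructions, such as
\cite{ck,rx}, use non--zero scalings to vary the roughness of the
interpolant. For partitioned systems, Barnsley, Hegland and Massopust
\cite{bhm,bhm2} exploited the invariance of the graph of $x^k$ under
$(x,z)\mapsto(x/2,z/2^k)$. With $k=d+1$ this device gives order $d+2$,
which is the highest order we know of for maps of the form (\ref{maps}).

The usual way to choose the maps, and to bound $\|f-g\|_p$, is through the
{\it collage error}, the norm of the function equal to
$g-s_Rg\circ T_R-q_R$ on each $R$. Vrscay and Saupe \cite{vs} asked
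whether this ``collage barrier'' can be broken. Improvements have been
found by numerical search \cite{vs,hhs}, and Ruhl and Hartenstein
\cite{rh} built special signals on which collage coding is far from
optimal.

In this paper we show that, for smooth functions, the barrier can be
broken by a power of $N$, and we find that power. Write
$A_1=\partial_x^{d+1}g$ and $A_2=\partial_y^{d+1}g$. Call
$g\in C^{d+3}([0,1]^2)$ {\it non--degenerate} if $\nabla A_i\ne0$ wherever
$A_i=0$, and $\nabla A_1,\nabla A_2$ are independent wherever
$A_1=A_2=0$. This is an open condition. It is also dense, by Sard's
theorem, since adding multiples of $x^{d+1}$ and $y^{d+1}$ shifts $A_1$
and $A_2$ by constants.

\begin{theorem}\label{t1}
Let $g\in C^{d+3}[0,1]$ and $n\ge1$. There is a system with at most $Cn$
maps whose function $f$ is continuous, equals $g$ at the points $i/n$, and
satisfies
\[
\|f-g\|_p\le C\,\|g\|_{C^{d+3}}\,n^{-(d+2+1/p)}
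\qquad\hbox{for all }1\le p\le\infty .
\]
Here $C$ depends only on $d$ and $\kappa$.
\end{theorem}

\begin{theorem}\label{t2}
Let $g\in C^{d+3}([0,1]^2)$ be non--degenerate, $1\le p<\infty$ and
$n\ge1$. There is a system with at most $Cn^2$ maps whose function $f$ is
continuous, equals $g$ at the points $(i/n,j/n)$, and satisfies
\[
\|f-g\|_p\le C\,n^{-(d+2+2/(p+2))},
\]
with $C$ independent of $n$. For an arbitrary $g\in C^\infty([0,1]^2)$ the
same holds with an extra factor $n^\epsilon$ in the error, for any
$\epsilon>0$.
\end{theorem}

\begin{theorem}\label{t3}
Let $g=e^x$ if $m=1$, and $g=(1+y)e^x+(1+x)e^y$ if $m=2$. Let
$1\le p\le\infty$, and put $\gamma_1=d+2+1/p$ and $\gamma_2=d+2+2/(p+2)$.
There is $c>0$ such that, for every $N$ and every system with at most $N$
maps:
\begin{itemize}
\item[(a)] $\|f-g\|_p\ge cN^{-\gamma_m/m}$;
\item[(b)] the collage error in $L^p$ is at least $cN^{-(d+2)/m}$;
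\item[(c)] if the system is unpartitioned, $\|f-g\|_p\ge cN^{-(d+1)/m}$.
\end{itemize}
\end{theorem}

The obstacle at order $d+2$ is that a contracted copy of $g$ can match the
derivatives of order $d+1$ on a range, but in general not those of order
$d+2$ as well. We get around it by giving up some accuracy on a small set:
\begin{itemize}
\item {\tt sort the ranges into classes of similar shape}
\item {\tt for each class}
 \begin{itemize}
 \item {\tt replace one small piece of $g$ by a polynomial whose copies have that shape}
 \item {\tt let the other ranges of the class take their domains in this piece}
 \end{itemize}
\item {\tt end for}
\end{itemize}
Sharing a template among many ranges is the idea of vector quantization,
which has been combined with fractal coding before \cite{dg}. Here the
templates are stored in the interpolant itself, and Eq.~(\ref{fe}) is
unchanged.

\section{Private and shared domains}
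We normalize $g$ so that its derivatives of orders $d+1$ to $d+3$ are
bounded by $1$. The symbol $\lesssim$ hides constants independent of $n$
and $N$, the symbol $\equiv$ means equality modulo $Q_d$, and $\|\cdot\|_S$
is the supremum norm on $S$.

Let $M_\bc(\bw)$ be the sum of those terms in the Taylor polynomial of $g$
at $\bc$, of total degree $d+2$, that are not in $Q_d$. Then
\begin{equation}
g(\bc+\bw)\equiv M_\bc(\bw)+O(|\bw|^{d+3}).
\label{taylor}
\end{equation}
The {\it leading} terms of $M_\bc$ are $A_i(\bc)w_i^{d+1}/(d+1)!$. The
others are fixed multiples of $\partial_jA_i(\bc)\,w_i^{d+1}w_j$.

Let $\Pi_R$ be interpolation from $Q_d$ at the $(d+1)^m$ equally spaced
nodes of $R$, corners included. The norm $\ell\ge1$ of $I-\Pi_R$ in the
supremum norm does not depend on $R$. Fix an integer $\lambda$ so large
that $\theta=4/\lambda$ satisfies
\[
2\theta\le\kappa,\qquad 2^{d+2}\theta^{d+1}\ell\le\kappa/2 .
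\]

We divide $\Omega$ into intervals or squares called {\it blocks}. A few
blocks will be {\it hosts}. On each host $g$ is replaced by a polynomial,
and $\tilde g$ denotes the resulting function. Hosts are cut into smaller
blocks, and every block that is not a host is cut into $\lambda^m$ equal
ranges. Each range has a marked point $\bc$, which is its centre unless
stated otherwise.

For a range $R$ in a block of side $H$, consider the transformation
\begin{equation}
T_R(\bc+\bw)=\bo+\theta^{-1}U\bw,\qquad s_R=\sigma\theta^{d+1},\qquad
U={\rm diag}(u_i),\quad \tfrac12<u_i<2,\quad |\sigma|\le2^{d+2},
\label{rule}
\end{equation}
where $\bo$ is the centre of a block of side $H$. Since
$|w_i|\le\theta H/4$, the closure of $D_R$ lies in the interior of that
block. The contraction conditions hold by the choice of $\lambda$.

Let $G_R$ be the smooth function, $g$ or a polynomial, with which
$\tilde g$ agrees on $R$. The operator
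\begin{equation}
\varphi\ \longmapsto\ \Pi_RG_R+s_R(I-\Pi_R)(\varphi\circ T_R)
\quad\hbox{on each }R
\label{op}
\end{equation}
contracts the supremum norm by at least $1/2$. Its fixed point $f$ solves
Eq.~(\ref{fe}) with $q_R=\Pi_R(G_R-s_Rf\circ T_R)$. Subtracting $\tilde g$
gives
\begin{equation}
\|f-\tilde g\|_R\le\rho_R+\tfrac12\|f-\tilde g\|_{D_R},\qquad
\rho_R=\|(I-\Pi_R)(G_R-s_R\,\tilde g\circ T_R)\|_R .
\label{err}
\end{equation}

We use Eq.~(\ref{rule}) in two ways. A range has a {\it private} domain if
$\bo$ is the centre of its own block and $\sigma=u_i=1$; this is the device
of \cite{bhm,bhm2}. Let $b$ bound the $|\nabla A_i|$ on the block. By
Eq.~(\ref{taylor}), $\rho_R$ is controlled by
$M_\bc(\bw)-\theta^{d+1}M_\bo(\bw/\theta)$, whose leading coefficients are
$O(bH)$ and whose other coefficients are $O(b)$. Hence
\begin{equation}
\rho_R\lesssim(b+H)H^{d+2}.
\label{private}
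\end{equation}
If all ranges of a block are private, Eq.~(\ref{err}) gives the same bound
for $|f-\tilde g|$ on the block.

Now take a host $S$ of side $H$ and centre $\bo$, and a point
$\bc_0\in S$. Its polynomial $P$ is determined by the conditions
\begin{equation}
P(\bo+\bw)\equiv\theta^{-(d+1)}M_{\bc_0}(\theta\bw),\qquad \Pi_S(P-g)=0 .
\label{plant}
\end{equation}
The leading coefficients in Eq.~(\ref{plant}) differ from those of $M_\bo$
by $O(bH)$, and the others are $O(b)$, where $b$ now refers to $S$. We cut
$S$ into $k^m$ equal blocks with private domains. Eq.~(\ref{private})
applies to $P$, since its part in $Q_d$ does not affect $\rho_R$.
Therefore
\begin{equation}
\|P-g\|_S\lesssim(b+H)H^{d+2},\qquad \|f-P\|_S\lesssim(H/k)^{d+2}.
\label{host}
\end{equation}
A range in another block of side $H$ has a {\it shared} domain if it uses
this $\bo$ in Eq.~(\ref{rule}). Then
$s_RP(T_R(\bc+\bw))\equiv\sigma M_{\bc_0}(U\bw)$, so that
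\begin{equation}
\rho_R\lesssim\sup_{|\bw|\le H}|M_\bc(\bw)-\sigma M_{\bc_0}(U\bw)|+H^{d+3}.
\label{shared}
\end{equation}
In this form one sees that both orders of derivatives are reproduced when
$\bc=\bc_0$ and $\sigma=u_i=1$.

\section{Interpolating functions beyond the collage bound}
Put $h=1/n$, and call the intervals or squares of the grid of spacing $h$
{\it cells}.

\subsection{Functions of one variable}
Write $A=g^{(d+1)}$ and $B=A'$, and let $a,b$ be the values of $|A|,|B|$ at
the midpoint of a cell. For $0<\beta\le1$ and $r>0$,
\begin{equation}
\#\{\hbox{cells with }b>\beta/2,\ a\le\beta/r\}
\lesssim\frac1\beta\left(1+\frac1{rh}\right).
\label{count}
\end{equation}
To see this, cover $[0,1]$ by $O(1/\beta)$ intervals of length at most
$\beta/4$. If one of them contains such a midpoint, then $|B|>\beta/4$
throughout it, because $|B'|\le1$. So $A$ is monotone there, and
$|A|\le\beta/r$ holds only on a subinterval of length at most $8/r$.

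Two kinds of cell receive private domains. A cell with $b\le100h$ is a
single block. A cell with $b>100h$ and $a\le100hb$ is cut into
$\lceil(b/h)^{1/3}\rceil$ equal blocks. As $d+2\ge3$,
Eq.~(\ref{private}) gives error $O(h^{d+3})$ in both cases. By
Eq.~(\ref{count}) with $r=1/(100h)$, there are $O(1/\beta)$ cells of the
second kind with $\beta/2<b\le\beta$. Summing over powers of two
$\beta>100h$, they contain
$\lesssim\sum_\beta\beta^{-2/3}h^{-1/3}\lesssim n$ blocks.

On each remaining cell $A$ and $B$ stay within one per cent of their
midpoint values, and $100h<b/a<1/(100h)$. Define $j$ by
\[
r_j\le b/a<r_{j+1},\qquad r_j=(5/4)^j .
\]
Call the cell {\it heavy} if $j>0$ and $b>r_j^{-1/3}$, and {\it light}
otherwise. Since $a\le1$, a light cell has $b\lesssim(5/4)^{-|j|/3}$.

A light cell is a single block, and a heavy cell is cut into
$\lceil r_j^{1/3}\rceil$ equal blocks. Summing Eq.~(\ref{count}) over
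powers of two $\beta>r_j^{-1/3}$, and using $r_jh\le1$, we find
$O(nr_j^{-2/3})$ heavy cells of index $j$. The heavy cells thus contain
$\lesssim n\sum_{j>0}r_j^{-1/3}\lesssim n$ blocks.

Put these blocks in the same class if they have the same $j$, the same sign
of $B/A$, and the same type, heavy or light. There are $O(\log n)$ classes,
and the blocks of a class have equal length. In each class take as host a
block whose midpoint $c_0$ has the largest $|A|$, and cut it with
$k=\lceil n^{1/3}\rceil$. This adds $O(n^{1/3}\log n)$ maps, and gives
$|f-P|\lesssim h^{d+3}$ on the host.

Every other range of the class takes a shared domain in this host. If $c$
is its marked point, we impose
\[
\sigma u^{d+1}A(c_0)=A(c),\qquad \sigma u^{d+2}B(c_0)=B(c).
\]
The solution is
\[
u=\frac{B(c)/A(c)}{B(c_0)/A(c_0)},\qquad
\sigma=\frac{A(c)}{u^{d+1}A(c_0)} .
\]
The definition of the classes gives $1/2<u<2$, and the choice of host gives
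$|\sigma|\le2^{d+2}$. The supremum in Eq.~(\ref{shared}) now vanishes, so
Eq.~(\ref{err}) yields $\|f-\tilde g\|_\infty\lesssim h^{d+3}$.

By Eq.~(\ref{host}), $|P-g|\lesssim(5/4)^{-|j|/3}h^{d+2}$ on a light host,
and $|P-g|\lesssim r_j^{-1}h^{d+2}$ on a heavy one. These bounds are
summable in $j$, and each host has length at most $h$. Therefore
\[
\|f-g\|_p\le\|f-\tilde g\|_\infty+\|\tilde g-g\|_p
\lesssim h^{d+3}+h^{d+2+1/p}.
\]
Finally, $\tilde g$ is continuous and equals $g$ at the points $i/n$. The
operator (\ref{op}) produces the values of $\tilde g$ at both ends of every
range, so it preserves continuity. This proves Theorem~\ref{t1}.

\subsection{Functions of two variables}
Each cell is now a block, and we put $\delta=h^{2/(p+2)}\ge h^{2/3}$. For
bounded $n$ private domains suffice for the error bound, so we take $n$
large.

Suppose first that $g$ is non--degenerate. Fix an odd integer $\nu>p$, and
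set
\[
\mu=\min(|A_1|,|A_2|),\qquad
\Gamma(\bx)=\bigl(\bx,\ A_1(\bx)^{1/\nu},\ A_2(\bx)^{1/\nu}\bigr).
\]
Extend $g$ to a neighbourhood of $\Omega$. Near any point of $\Omega$, the
$A_i$ that vanish at that point can be included in a system of $C^1$
coordinates. This has two consequences. First,
$\int_\Omega\mu^{-p/\nu}<\infty$. Second, $\Gamma$ becomes a $C^1$ map when
these coordinates are replaced by their $\nu$th roots. Thus
$\Gamma(\Omega)$ is a finite union of Lipschitz images of bounded plane
sets, and it can be split into $K\lesssim\delta^{-2}$ parts of diameter at
most $\delta$.

Consider the $\lambda^2n^2$ ranges of the cells. Mark in each a point $\bc$
at which $\mu^{-p/\nu}$ is at most its mean over the range, and put
$\tau_R=\delta\mu(\bc)^{-1/\nu}$. Then
\begin{equation}
\tau_R\ge\delta,\qquad \sum_R|R|\,\tau_R^p\lesssim\delta^p .
\label{tau}
\end{equation}
Ranges with $\tau_R$ above a small constant $\tau_0$ receive private
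domains. The rest are sorted into classes according to the part that
contains $\Gamma(\bc)$. If $\bc$ marks $R$ and $\bc_0$ marks another range
of its class, then
\begin{equation}
|\bc-\bc_0|\lesssim\delta,\qquad A_i(\bc)/A_i(\bc_0)=1+O(\tau_R).
\label{close}
\end{equation}

Go through the classes in turn. If a member of the class lies in a cell
that is not yet a host, make that cell the host of the class, with $\bc_0$
the marked point of that member. Otherwise all its members lie in hosts,
and the class needs none. The original ranges inside a host are discarded,
and the host is cut with $k=\lceil\delta^{-1/3}\rceil$. By
Eq.~(\ref{host}), $|f-P|\lesssim\delta h^{d+2}$ there.

Each surviving member of a class takes a shared domain in the host of the
class. The conditions $\sigma u_i^{d+1}A_i(\bc_0)=A_i(\bc)$, for $i=1,2$,
are met by
\[
u_1=1,\qquad \sigma=\frac{A_1(\bc)}{A_1(\bc_0)},\qquad
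u_2=\left(\frac{A_2(\bc)}{\sigma A_2(\bc_0)}\right)^{1/(d+1)} .
\]
These numbers are $1+O(\tau_R)$, so they are admissible if $\tau_0$ is
small. The leading terms cancel in Eq.~(\ref{shared}), and by
Eq.~(\ref{close}) the other coefficients are $O(\tau_R)$. Hence
$|f-g|\lesssim\tau_Rh^{d+2}$ on these ranges.

The same bound holds where $\tau_R>\tau_0$. Indeed every $\rho_R$ is
$O(h^{d+2})$, so Eq.~(\ref{err}) gives
$\|f-\tilde g\|_\infty\lesssim h^{d+2}$. The hosts have total area at most
$Kh^2$, and $|P-g|\lesssim h^{d+2}$ on them. With Eq.~(\ref{tau}) we obtain
\begin{equation}
\|f-g\|_p\lesssim h^{d+2}\bigl(\delta+(Kh^2)^{1/p}\bigr),\qquad
N\lesssim n^2+K\delta^{-2/3}.
\label{balance}
\end{equation}
Since $(h/\delta)^{2/p}=\delta$ and $\delta^{-8/3}\le n^{16/9}$, these are
the bounds of Theorem~\ref{t2}.

For an arbitrary $g\in C^\infty$ only the classes change. Fix an integer
$J\ge20$, and divide $\Omega$ into $O(n^{4/J})$ squares of side at most
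$h^{2/J}$. On each square $A_i$ is within $O(h^2)$ of a Taylor polynomial
$\hat A_i$ of degree less than $J$. Put two ranges in one class if their
centres lie in the same such square, lie in the same square of a grid of
spacing $\delta$, and for each $i$ give values of $\hat A_i$ in the same
one of the intervals
\[
[-h^2,h^2],\qquad
\pm\bigl(h^2(1+\delta)^j,\ h^2(1+\delta)^{j+1}\bigr],\quad j\ge0 .
\]
Within one square, a class is determined by the signs of
$O(\delta^{-1}\log n)$ polynomials of degree less than $J$. Any $t$
polynomials of bounded degree in two variables take $O(t^2)$ patterns of
signs $-,0,+$ \cite{pr}. Hence $K\lesssim n^{4/J}\delta^{-2}\log^2n$.

In the leading terms of $M_\bc$, replace $A_i(\bc)$ by $\hat A_i(\bc)$, or
by $h^2$ if $|\hat A_i(\bc)|\le h^2$. This changes $M_\bc$ by $O(h^{d+3})$
for $|\bw|\le h$, which affects none of our estimates. The new coefficients
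satisfy Eq.~(\ref{close}) with $\tau_R=\delta$. So Eq.~(\ref{balance})
holds again, with $N\lesssim n^2$, and taking $J$ large costs only a factor
$n^\epsilon$.

It remains to remove the jumps of $f$ across the sides of the ranges. We
use the familiar fact that copies of a function vanishing on the boundary
of its domain fit together continuously \cite{mass}. Let $L$ be the
piecewise bilinear interpolant of $g$ on the cells. Each $R$ and each $D_R$
lies in one cell, so $v=f-L$ satisfies
\[
v=s_Rv\circ T_R+\tilde q_R\ \hbox{ on }R,\qquad \tilde q_R\in Q_d .
\]
Cut $R$ into an inner rectangle $R^\omega$ and eight rectangles forming a
margin of width $\omega$. Let $T_R^\omega$ equal $T_R$ on $R^\omega$, be
continuous and affine on each of the nine pieces, and map $R$ onto the
whole cell containing $D_R$, acting separately on the two coordinates. The
domain lies in the interior of that cell, so all slopes are at least
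$1/\kappa$ when $\omega$ is small. Put
\[
\tilde q_R^{\,\omega}(\bx)=\chi_1(x)\chi_2(y)\,\tilde q_R(\pi\bx),
\]
where $\pi$ is the nearest--point projection onto $R^\omega$, and the
$\chi_i$ fall linearly from $1$ to $0$ across the margin. This function is
in $Q_d$ on each piece and vanishes on $\partial R$.

The operator
$\varphi\mapsto s_R\varphi\circ T_R^\omega+\tilde q_R^{\,\omega}$ is a
contraction on the continuous functions that vanish on the grid lines. Let
$v^\omega$ be its fixed point. Then $L+v^\omega$ is continuous, equals $g$
at the grid points, and is the function of a system of the form
(\ref{maps}) with $9N$ maps.

Iterating the equations expresses $v(\bx)$ and $v^\omega(\bx)$ as series
along the orbit of $\bx$, with a common geometric majorant. For almost
every $\bx$ the orbit under the $T_R$ avoids all sides of ranges. Any given
number of initial terms of the two series then agree for small $\omega$. By
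dominated convergence $\|v^\omega-v\|_p\to0$ as $\omega\to0$, which
completes the proof of Theorem~\ref{t2}.

\section{Limits on the order}
We now take $g$ as in Theorem~\ref{t3}, and consider an arbitrary system.
Let $e(E)$ be the mean of $|f-g|$ over a box $E$, and put
$\kappa'=(1+\kappa)/2$.

Fix an even smooth function $\psi\ge0$, of integral $1$, supported in
$(-1/2,1/2)$. If $E$ has centre $(x,y)$, width $a$ and height $b$, define
\[
F_{ij}(\varphi,E)=(-1)^{i+j}\iint\varphi(x+a\xi,\,y+b\xi')\,
\psi^{(i)}(\xi)\,\psi^{(j)}(\xi')\,d\xi\,d\xi',
\]
omitting the second variable when $m=1$. For smooth $\varphi$ this is
$a^ib^j$ times a weighted mean of $\partial_x^i\partial_y^j\varphi$. Only
indices with $\max(i,j)>d$ will occur, so these functionals annihilate
$Q_d$. If $E\subset D_R$ and $E'=T_R^{-1}E$, it follows that
\begin{equation}
F_{ij}(f,E')=\pm s_RF_{ij}(f,E),\qquad |F_{ij}(f-g,E)|\lesssim e(E).
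\label{copy}
\end{equation}
The second relation holds for every box. Write $F_1=F_{d+1,0}$ and
$F_2=F_{d+2,0}$. Since $\partial_x^{d+2}g=\partial_x^{d+1}g$ is bounded
above and below by positive constants,
\begin{equation}
F_2(g,E)=aF_1(g,E),\qquad F_1(g,E)\asymp a^{d+1}.
\label{ratio}
\end{equation}

The main observation is that an accurate copy must come from an inaccurate
domain. With $E,E'$ as above, of widths $a_E$ and $a\le\kappa a_E$, there
is a constant $\zeta_0>0$ such that
\begin{equation}
e(E')\le\zeta_0a^{d+2}\quad\Longrightarrow\quad e(E)\gtrsim a^{d+2}.
\label{bad}
\end{equation}
Indeed, the hypothesis and Eq.~(\ref{ratio}) give $F_1(f,E')\ne0$, hence
$s_R\ne0$, and
\[
|F_2(f,E')|\le(1+C\zeta_0)\,a\,|F_1(f,E')| .
\]
For small $\zeta_0$, Eq.~(\ref{copy}) turns this into
$|F_2(f,E)|\le\kappa'a_E|F_1(f,E)|$. Therefore
\[
a_EF_1(g,E)-Ce(E)\le\kappa'a_E\bigl(F_1(g,E)+Ce(E)\bigr),
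\]
and $e(E)\gtrsim a_E^{d+2}$, as claimed.

Parts (b) and (c) of Theorem~\ref{t3} need only a bound on each range. The
ranges of measure at least $1/(2N)$ fill at least half of $\Omega$, and
each has a side $a\gtrsim N^{-1/m}$. By the symmetry of $g$ we may take
this side to be the width. For (b), the function $Z=g-s_Rg\circ T_R-q_R$
satisfies
\[
F_2(Z,R)-t_1aF_1(Z,R)=(1-t_1)\,aF_1(g,R).
\]
Here $|t_1a|\le1$ and $|1-t_1|\ge1/\kappa-1$, so the mean of $|Z|$ over $R$
is $\gtrsim a^{d+2}$.

For (c) we may assume that $e(\Omega)$ is small. Then
$|F_2(f,\Omega)|\ge\kappa'|F_1(f,\Omega)|$, and by Eq.~(\ref{copy}) the
same inequality holds on $R$. Since $a\le\kappa$, comparison with
Eq.~(\ref{ratio}) gives $e(R)\gtrsim a^{d+1}$. Integrating over these
ranges proves (b) and (c) for $p=1$, and hence for all $p$.

\subsection{Functions of one variable}
Some range $R$ has length $a\ge1/N$. By Eq.~(\ref{bad}) with $E=D_R$,
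either $e(R)$ or $e(D_R)$ is $\gtrsim a^{d+2}$. Both intervals have length
at least $a$, so H\"older's inequality gives
$\|f-g\|_p\gtrsim a^{d+2+1/p}$. This is part (a) for $m=1$.

\subsection{Functions of two variables}
For $p=\infty$ the same argument applies to a range with a side at least
$N^{-1/2}$. For $p<\infty$ we show that many inaccurate domains are needed.
Let $\eta>0$ be a small constant, put
\[
h=\frac1{4\sqrt N},\qquad \zeta=\eta h^{2/(p+2)},\qquad
\Delta=\zeta h^{d+2},
\]
and suppose that $\|f-g\|_p\le\Delta$. It is enough to treat large $N$, so
we assume $h\le\zeta$. The implied constants below do not depend on $\eta$.

Ranges with $e(R)>4\Delta$ fill an area at most $1/4$, and so do ranges of
area less than $1/(4N)$. We discard both kinds. By symmetry we may assume
that, of those left, the ranges at least as wide as they are high fill an
area at least $1/4$. Group these according to the powers of two
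$\alpha\ge\beta$ for which the width is in $[\alpha,2\alpha)$ and the
height is in $[\beta,2\beta)$. Then
\[
\alpha\beta\ge h^2,\qquad \Lambda=\alpha/h\ge1,\qquad \beta\ge h/\Lambda .
\]

Assign to each such $R$ a product $E\subset D_R$ of dyadic intervals, with
sides at least a quarter of those of $D_R$. Then $E'=T_R^{-1}E$ has sides
$a\asymp\alpha$ and $b\asymp\beta$, and $e(E')\le64\Delta$. By
Eq.~(\ref{bad}),
\[
\int_E|f-g|^p\gtrsim|E|\,\alpha^{(d+2)p}.
\]
Dyadic rectangles with the same side lengths have disjoint interiors, and
the sides of $E$ are at least $\alpha/4$ and $\beta/4$. Summing two
geometric series over the side lengths, the number of different $E$ used by
one group is
\begin{equation}
\lesssim\frac{\Delta^p}{\alpha^{(d+2)p}\,\alpha\beta}
=\frac{\zeta^p\Lambda^{-(d+2)p}}{\alpha\beta}.
\label{number}
\end{equation}

We claim that the ranges of a group that use the same $E$ fill an area
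\begin{equation}
\lesssim\zeta^2\Lambda^{d+1}.
\label{area}
\end{equation}
We may assume that $\zeta^2\Lambda^{d+1}$ is small. Put $F_3=F_{d+1,1}$,
$F_4=F_{0,d+1}$, $F_5=F_{1,d+1}$ and
$\hat\psi(a)=\int\psi(\xi)e^{a\xi}d\xi$. If $(x,y)$ is the centre of $E'$,
the values of the five functionals at $(g,E')$ are
\begin{align*}
F_1&=a^{d+1}(1+y)e^x\hat\psi(a), & F_2&=aF_1, & F_3&=\frac{bF_1}{1+y},\\
F_4&=b^{d+1}(1+x)e^y\hat\psi(b), & F_5&=\frac{aF_4}{1+x}. &&
\end{align*}
Replacing $g$ by $f$ changes each by $O(\Delta)$. The relative change is
$O(\zeta)$ for $F_1,F_2,F_3$. It is $O(\zeta h\Lambda^{d+1})$ for $F_4$,
which is small because $h\le\zeta$, and it is $O(\zeta\Lambda^d)$ for
$F_5$.

By Eq.~(\ref{copy}), the quantities
\[
X=\left|\frac{F_2F_4}{F_1F_5}\right|,\qquad
Y=\left|\frac{F_4F_2^{d+1}}{F_1F_3^{d+1}}\right|
\]
have the same values at $(f,E')$ as at $(f,E)$, whenever they are defined.
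At $(g,E')$ they satisfy
\[
X=1+x,\qquad \log Y=V(x,y)+O(\alpha),\qquad
V=\log(1+x)+y-x+d\log(1+y).
\]
Now $R$ has diameter $O(\alpha)$, and $\alpha=h\Lambda\le\zeta\Lambda$. So
every point of $R$ satisfies
\[
|V-\log Y(f,E)|\lesssim\zeta\Lambda+\zeta h\Lambda^{d+1}.
\]
If $\zeta\Lambda^d$ is small, it also satisfies
$|1+x-X(f,E)|\lesssim\zeta\Lambda^d$; here we use
$\zeta h\Lambda^{d+1}\le\zeta\Lambda^d$. In either case $x$ is confined to
an interval of length $\lesssim\min(1,\zeta\Lambda^d)$ that depends only on
$E$ and the group. Since $\partial_yV\ge1$, the area in question is
\[
\lesssim\min(1,\zeta\Lambda^d)\,(\zeta\Lambda+\zeta h\Lambda^{d+1})
\le2\zeta^2\Lambda^{d+1},
\]
which proves Eq.~(\ref{area}).

Multiplying Eqs.~(\ref{number}) and (\ref{area}) and summing over the
groups gives
\[
\frac14\lesssim\zeta^{p+2}\sum_{\alpha\ge h}\Lambda^{d+1-(d+2)p}
\sum_{\beta\ge h^2/\alpha}\frac1{\alpha\beta}
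\lesssim\frac{\zeta^{p+2}}{h^2}=\eta^{p+2}.
\]
This is false for small $\eta$, and Theorem~\ref{t3} is proved.

\section{Image Scaling}
To encode a colour image, apply Theorem~\ref{t2} to each of its three
components. An image of any size is then obtained by averaging $f$ over the
pixels of the new grid. Averaging does not increase the $L^p$ norm, so the
error bound holds at every magnification. For a smooth non--degenerate
image, the number of maps needed to reach a root--mean--square error
$\varepsilon$ grows as follows.
\begin{center}
\begin{tabular}{lccc}
\hline
 & \ maps of \cite{kp}\ & \ private domains\ & \ shared domains\ \\
\hline
bilinear, $d=1$ & $\varepsilon^{-1}$ & $\varepsilon^{-2/3}$ &
$\varepsilon^{-4/7}$\\
biquadratic, $d=2$ & $\varepsilon^{-2/3}$ & $\varepsilon^{-1/2}$ &
$\varepsilon^{-4/9}$\\
\hline
\end{tabular}
\end{center}
Thus bilinear maps with shared domains have a higher order than the
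biquadratic maps of \cite{kp}. By Theorem~\ref{t3} the last column cannot
be improved in general.

Lettering and geometric shapes, which were reported in \cite{kp} to be
harder cases, can be treated through their outlines. If an edge is the
graph of a $C^{d+3}$ function, Theorem~\ref{t1} with $p=1$ encodes it by
$N$ maps with a misplaced area $O(N^{-(d+3)})$. For $d=1$ the maps are
affine and the area is $O(N^{-4})$, compared with $O(N^{-2})$ for a polygon
with $N$ sides.

Theorem~\ref{t3}(b) also shows why these orders escape the usual analysis.
The collage residual equals $(I-{\cal S})(g-f)$, where
${\cal S}\varphi=s_R\varphi\circ T_R$ on $R$. Any family of systems for
which ${\cal S}$ is uniformly bounded on $L^p$ is therefore limited to
order $d+2$ on the functions of Theorem~\ref{t3}. Our systems contract in
the supremum norm, but many ranges read from each host, and the $L^p$ norm
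of ${\cal S}$ grows with $N$.

The results are asymptotic, and no numerical tests have been made. The
construction uses derivatives of a known image, so it concerns economy of
representation and does not recover detail missing from the data. The gain
over order $d+2$ is in the mean, and by Theorem~\ref{t3}(a) there is none
in the supremum norm. The lower bounds cover all partitions and domains
allowed in Eq.~(\ref{maps}). They leave open the best order for
non--constant scalings $s_R$ and for non--linear $T_R$.

\end{document}
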